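\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[text={6in,9in},foot=0.6in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mbp}{\mathbf{p}}
\newcommand{\mbu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{A van der Waerden Theorem for Coalescing Allocation Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balls move among $n$ boxes, a ball in box $i$ going to box $j$ with probability $p_{ij}$, and balls that meet are fused. We prove that, among all doubly stochastic matrices, the uniform matrix gives the fastest coalescence. For every $n$, the number of balls at every time is stochastically at least as large as in the Wright--Fisher genealogy, and equality characterizes the uniform matrix. No mixing or reversibility is assumed, and the matrix may change at each step. In genetic terms, conservative population structure can only delay the most recent common ancestor and can only increase the number of alleles in a random sample. The van der Waerden and Tverberg inequalities for permanents are one-step special cases. The proof rests on showing that coalescing Markov chains preserve a class of Lorentzian polynomials. This also implies that the number of balls has log-concave tails for every chain. For a nonuniform stationary distribution we give two asymptotically sharp counterparts of the comparison.
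\end{abstract}

\medskip
\noindent{\bf Remark.~} We write $[n]=\{1,\dots,n\}$ and $y^S=\prod_{i\in S}y_i$. Vectors are rows, $e_i$ is a coordinate vector, $\one=(1,\dots,1)$ and $\mbu=\one/n$. The $n\times n$ matrix with all entries $1/n$ is $J$. A positive vector $y\in\mathbb R^n$ is called {\it balanced} if $y_1\cdots y_n=1$.

\section{Introduction}

Let $P_1,P_2,\dots$ be stochastic $n\times n$ matrices. At time $0$, put one ball in each box of a set $S_0\subseteq[n]$. At time $t\ge1$, a ball in box $i$ moves to box $j$ with probability $P_t(i,j)$, independently of everything else, and balls that arrive in the same box become one ball. Let $S_t$ be the set of occupied boxes, let $B(t)=|S_t|$, and let $T=\min\{t:B(t)=1\}\le\infty$ be the coalescence time. We write $B^*(t)$ and $T^*$ for the process in which every $P_t$ equals $J$.

If the boxes are individuals and $P_t(i,\cdot)$ is the law of the parent of individual $i$, then $B(t)$ counts the ancestors of the sample $S_0$, $t$ generations ago. The matrix $J$ gives the Wright--Fisher model, for which $E[T^*]\sim2n$ when $S_0=[n]$; see Kingman \cite{King} and Dalal and Schmutz \cite{DS}. When all rows equal one probability vector $\mbp$, Adler et al.\ \cite{AAKR} and, under much weaker conditions, McSweeney and Pittel \cite{MP} proved that
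\begin{equation}\label{MP}
E[T]\sim 2c_2^{-1},\qquad\mbox{where } c_r:=\sum_jp_j^r .
\end{equation}
McSweeney and Pittel closed their paper by proposing the study of unequal rows, with coupling from the past \cite{PW} in view. The difficulty they identified is that $B(t)$ then ceases to be a Markov chain.

Much has since been learned about this general process, usually under the name of coalescing random walks. Upper bounds for $E[T]$ were proved by Oliveira \cite{Ol1}, Cooper et al.\ \cite{CEOR} and Kanade et al.\ \cite{KMS}. Oliveira \cite{Ol2} extended Cox's theorem for tori \cite{Cox} by showing that Kingman's law appears whenever mixing is fast enough. General lower bounds have received less attention, as is noted in \cite{CEOR}.

Population genetics suggests what the lower bound should be. A doubly stochastic matrix describes {\it conservative} migration: each individual has one child on average, wherever it lives. Under strong conservative migration the population behaves like an unstructured one of the same size (Nagylaki \cite{Nag}). Weaker migration is generally expected to preserve diversity for longer, and calculations for two lineages, such as Strobeck's \cite{Str}, support this. Our main result turns the expectation into an exact inequality, valid for every sample size and every conservative structure.

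\begin{theorem}\label{main}
Let $P_1,P_2,\dots$ be doubly stochastic, let $1\le m\le n$, and start both processes from a uniformly random $m$-element subset of $[n]$. Then (i) for all $t$ and all $k_1,\dots,k_t$,
\begin{equation}\label{orthant}
\Pr\bigl(B(1)\ge k_1,\dots,B(t)\ge k_t\bigr)\ \ge\ \Pr\bigl(B^*(1)\ge k_1,\dots,B^*(t)\ge k_t\bigr),
\end{equation}
and (ii) if $\Pr(B(t)\ge k)=\Pr(B^*(t)\ge k)$ for a single $k$ with $2\le k\le m$, then $P_1=\dots=P_t=J$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item In particular $T$ stochastically dominates $T^*$. So for $S_0=[n]$,
\[
E[T]\ \ge\ E[T^*]=(2+o(1))\,n,
\]
with equality only if every $P_t$ is $J$. This covers simple and lazy random walks on every regular graph, even one that changes with time. Note the contrast with \eqref{MP}: since $c_2\ge1/n$, the matrix $J$ is at the {\it slow} extreme among matrices with equal rows.

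\item For $t=1$ and $k_1=m=n$, the left side of \eqref{orthant} is the permanent of $P_1$, and \eqref{orthant} reads $\per P_1\ge n!/n^n$. This is van der Waerden's conjecture, proved by Egorychev \cite{Eg} and Falikman \cite{Fa}. For $t=1$ and $k_1=m<n$ we get Tverberg's conjecture on sums of subpermanents, proved by Friedland \cite{Fr}. At the other end of the range, the single event $\{B(t)\ge2\}$ can also be handled by applying Hoeffding's convex comparison \cite{Ho} to family sizes. We know of no earlier comparison for the intermediate thresholds, even when $t=1$.

\item The mean length of the genealogical tree, $\sum_tE[B(t);B(t)\ge2]$, is also minimized by $J$. Hence so is the mean number of segregating sites in the sample.
\end{enumerate}

The comparison survives mutation. Fix $\mu\in(0,1)$, and before each step remove each ball independently with probability $\mu$. Let $A$ be the number of balls ever removed. This is the number of different alleles in the sample under the infinite alleles model. Its Wright--Fisher version $A^*$ has, for large $n$ and $\mu$ of order $1/n$, the law found by Ewens \cite{Ew}.

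\begin{theorem}\label{alleles}
Under the hypotheses of Theorem \ref{main}, $\Pr(A\ge k)\ge\Pr(A^*\ge k)$ for all $k$ and $\mu$.
\end{theorem}

Both theorems come from a structural fact that holds for arbitrary stochastic matrices. The probability of the event in \eqref{orthant}, as a function of the starting set, is encoded by Lorentzian polynomials in the sense of Br\"and\'en and Huh \cite{BH}. Here is a direct consequence.

\begin{theorem}\label{logconc}
For arbitrary stochastic matrices, every fixed $S_0$, and all $t$ and $k$,
\[
\Pr(B(t)\ge k)^2\ \ge\ \Pr(B(t)\ge k-1)\,\Pr(B(t)\ge k+1).
\]
\end{theorem}

For $t=1$ this concerns the number of occupied urns when the balls are independent but not identically distributed, the setting of Kahn and Neiman \cite{KN}.

Now suppose that the stationary distribution $\mbp$ is not uniform. The natural candidate for the fastest process is the one in \eqref{MP}, but it is not exactly extremal. The matrix with rows $(5/8,3/8)$ and $(3/4,1/4)$ has $\mbp=(2/3,1/3)$, and its two balls collide with probability $9/16>5/9=c_2$. Nevertheless $c_2$ gives the correct asymptotic speed limit, both for the first collision among a few balls and for the decline of many.

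\begin{theorem}\label{nonunif}
Let $\mbp$ be a positive probability vector with $\mbp P_t=\mbp$ for all $t$.

(i) If $|S_0|=d$, where $2\le d<1/\max_jp_j$, and all rows of $P_1$ equal $\mbp$, then
\[
\Pr(B(t)=d)\ \ge\ \exp\left[-t\left(\binom d2c_2+\frac{d^3c_3}2\right)\right].
\]

(ii) If $S_0=[n]$ and $t\ge c_2^{-1/2}$, then
\[
E[B(t)]\ \ge\ \frac{2}{c_2t+3c_2^{3/4}t^{1/2}} .
\]
\end{theorem}

The condition on $P_1$ in (i) just places the balls independently according to $\mbp$. For fixed $d$ and $c_2\to0$ the exponent is $-(1+o(1))\binom d2c_2t$, because $c_3\le c_2^{3/2}$, and the process in \eqref{MP} attains it. For $t\gg c_2^{-1/2}$ the bound in (ii) is $(2-o(1))/(c_2t)$, the speed of Kingman's coalescent.

Here is the plan. Section \ref{lor} sets up the Lorentzian structure and proves Theorem \ref{logconc}. In Section \ref{capsec} we find quantities that satisfy the Wright--Fisher recurrence as an inequality, and deduce Theorem \ref{main}. This replaces the missing Markov property, and it builds on the capacity method of Gurvits \cite{Gu}. Sections \ref{mutsec} and \ref{nonsec} prove Theorems \ref{alleles} and \ref{nonunif}, and Section \ref{fut} lists what remains open. The appendix treats the case of equality in Gurvits's inequality.

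\section{A structure preserved by allocation and fusion}\label{lor}

\subsection{Lorentzian polynomials}

Let $F$ be a homogeneous polynomial of degree $d$ with nonnegative coefficients. It is {\it Lorentzian} if the following two conditions hold; for $d\le1$ nothing is required.
\begin{enumerate}
\item[(a)] If the exponent vectors $\alpha,\beta$ occur in $F$ and $\alpha_i>\beta_i$, then $\alpha-e_i+e_j$ occurs in $F$ for some $j$ with $\alpha_j<\beta_j$.
\item[(b)] The Hessian of every partial derivative of $F$ of order $d-2$ has at most one positive eigenvalue.
\end{enumerate}
Condition (a) is automatic when all coefficients are positive. We use the following results from \cite[Section 2]{BH}.
\begin{enumerate}
\item[(L1)] A limit of Lorentzian polynomials of a given degree is Lorentzian.
\item[(L2)] If $F$ is Lorentzian, then so is $F(xM)$ for every nonnegative matrix $M$, and so is the derivative of $F$ in every nonnegative direction.
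\item[(L3)] A product of Lorentzian polynomials is Lorentzian.
\item[(L4)] If $F$ is Lorentzian of degree $d\ge1$, then $F^{1/d}$ is concave on the nonnegative orthant.
\end{enumerate}
The same class was studied as {\it strongly log-concave} in \cite{Gu} and as {\it completely log-concave} by Anari et al.\ \cite{ALOV}.

We also use an elementary fact, immediate from the minimax principle.
\begin{enumerate}
\item[(E)] If a symmetric matrix $H$ has at most one positive eigenvalue, then so does $MHM^T-D$, for every matrix $M$ and every nonnegative diagonal matrix $D$.
\end{enumerate}

\subsection{Admissible set functions}

Let $V$ be a finite set of boxes. Add a symbol $0$, which stands for ``no ball'', and put $V_0=V\cup\{0\}$. (An extra variable plays a similar role in the proofs of Mason's conjecture \cite{ALOV,BH}.) Extend a function $\ph$ on subsets of $V$ by $\ph(S)=\ph(S\setminus\{0\})$. For $S\subseteq V$ define the matrix
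\[
H^\ph_S(a,b):=\ph(S\cup\{a,b\}),\qquad a,b\in V_0 .
\]
Call $\ph$ {\it strictly admissible} if it is positive, it is nondecreasing under inclusion, and every $H_S^\ph$ has at most one positive eigenvalue. Call $\ph$ {\it admissible} if it is a pointwise limit of strictly admissible functions. The constant $1$ is admissible, and the eigenvalue condition passes to limits. Introduce
\begin{equation}\label{Gdef}
G_d^\ph(x):=\sum_{a_1,\dots,a_d\in V_0}\ph(\{a_1,\dots,a_d\})\,x_{a_1}\cdots x_{a_d}.
\end{equation}

\begin{lemma}\label{GLor}
If $\ph$ is admissible, then $G_d^\ph$ is Lorentzian for every $d$.
\end{lemma}
\begin{proof}
By (L1) we may assume that $\ph$ is strictly admissible. Then all coefficients are positive. Also
\begin{equation}\label{deriv}
\partial_{a_1}\cdots\partial_{a_d}G_d^\ph=d!\,\ph(\{a_1,\dots,a_d\}).
\end{equation}
So the Hessian of $\partial_{a_1}\cdots\partial_{a_{d-2}}G_d^\ph$ is $d!\,H_S^\ph$, with $S=\{a_1,\dots,a_{d-2}\}\setminus\{0\}$.
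\end{proof}

Let $P$ be a stochastic matrix with rows indexed by $V'$ and columns by $V$. Let $f:V'\to V$ be a random map whose values are independent, $f(i)$ having law $P(i,\cdot)$. One step of the process acts on set functions by
\[
(P\ph)(S):=E[\ph(f(S))],\qquad S\subseteq V'.
\]
The next proposition is the key to the paper. Its point is that fusion alters only diagonal entries of the relevant Hessians, and alters them in the favorable direction.

\begin{proposition}\label{step}
If $\ph$ is admissible, then so is $P\ph$.
\end{proposition}
\begin{proof}
By continuity we may assume that $\ph$ is strictly admissible. Then $P\ph$ is positive and nondecreasing. Fix $S\subseteq V'$, let $d=|S|+2$, and set
\[
Q(a,b):=E[\ph(f(S)\cup\{a,b\})],\qquad a,b\in V_0 .
\]
Regard the rows of $P$ as vectors indexed by $V_0$, with coordinate $0$ equal to zero. Differentiate $G_d^\ph$ once in the direction $P(i,\cdot)$ for each $i\in S$. By \eqref{deriv} and independence, the resulting quadratic form has Hessian $d!\,Q$. By Lemma \ref{GLor} and (L2), $Q$ has at most one positive eigenvalue.

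For $a\in V'_0$, let $v_a=P(a,\cdot)$ if $a\in V'\setminus S$, and let $v_a=e_0$ if $a\in S\cup\{0\}$. By independence again,
\[
H_S^{P\ph}(a,b)=v_aQv_b^T,
\]
except when $a=b\in V'\setminus S$. In that case, with $f'(a)$ an independent copy of $f(a)$, monotonicity gives
\[
H_S^{P\ph}(a,a)=E\bigl[\ph(f(S)\cup\{f(a)\})\bigr]\le E\bigl[\ph(f(S)\cup\{f(a),f'(a)\})\bigr]=v_aQv_a^T .
\]
Thus $H_S^{P\ph}=MQM^T-D$, where $M$ has rows $v_a$ and $D$ is nonnegative and diagonal. Now apply (E).
\end{proof}

A {\it weight} is a nonnegative nondecreasing sequence $w(0),w(1),\dots$ such that $w(j)^2\ge w(j-1)w(j+1)$ for $j\ge1$. The indicator of $\{j\ge k\}$ is a weight.

\begin{proposition}\label{weight}
If $\ph$ is admissible and $w$ is a weight, then $\psi(S):=w(|S|)\ph(S)$ is admissible.
\end{proposition}
\begin{proof}
Every weight is a limit of positive weights. This is clear for $w\equiv0$. Otherwise, if $w(k)$ is the first nonzero term, replace $w(j)$ by $\delta^{k-j}w(k)$ for $j<k$ and let $\delta\to0$. So assume that $w>0$ and that $\ph$ is strictly admissible. Then $\psi$ is positive and nondecreasing.

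Fix $S$ and let $s=|S|$. The rows and columns of $H_S^\psi$ indexed by $S$ repeat those indexed by $0$, so by (E) we may delete them. On the remaining indices let $M$ be diagonal, with
\[
M(0,0)=\frac{w(s+1)}{\sqrt{w(s+2)}},\qquad M(a,a)=\sqrt{w(s+2)}\quad(a\in V\setminus S).
\]
The matrices $MH_S^\ph M$ and $H_S^\psi$ agree off the diagonal. On the diagonal the first is at least the second, since $w(s+1)^2/w(s+2)\ge w(s)$ and $w(s+2)\ge w(s+1)$. Apply (E) once more.
\end{proof}

\subsection{Proof of Theorem \ref{logconc}}

Let $q_k=\Pr(B(t)\ge k)$. Add a set $L$ of $\ell$ new boxes, which no ball can enter or leave. For the enlarged process, let $\ph(S)$ be the probability of having at least $k+1$ balls at time $t$ when starting from $S$. By Propositions \ref{step} and \ref{weight}, $\ph$ is admissible.

Let $v=\ell^{-1}\sum_{a\in L}e_a$. On the vectors $e_0$ and $v$, the form $H^\ph_{S_0}$ has the matrix
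\[
\begin{pmatrix} q_{k+1}& q_k\\ q_k&(1-\ell^{-1})q_{k-1}+\ell^{-1}q_k\end{pmatrix}.
\]
This matrix has a nonnegative diagonal and is not positive definite, so its determinant is at most $0$. Letting $\ell\to\infty$ finishes the proof. \qed

\section{Comparison with the uniform process}\label{capsec}

\subsection{A variational problem}

The mean of $\ph$ over sets of a given size is too crude a statistic to iterate, since one step may push the balls toward sets where $\ph$ is small. We therefore use the worst balanced tilt of this mean. For a nonnegative function $\ph$ on subsets of $[n]$ and for $0\le j\le n$, define
\begin{equation}\label{capdef}
\cp_j(\ph):=\inf_{y\text{ balanced}}\ \binom nj^{-1}\sum_{|S|=j}\ph(S)\,y^S .
\end{equation}
Taking $y=\one$ shows that $\cp_j(\ph)$ is at most the mean of $\ph$ over $j$-element sets. By the inequality of arithmetic and geometric means (AM--GM), $\cp_j(1)=1$. Multiplying $\ph(S)$ by $w(|S|)$ multiplies $\cp_j(\ph)$ by $w(j)$.

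For a homogeneous polynomial $F$ of degree $n$ in $n$ variables, let $\cp F$ be the infimum of $F$ over balanced vectors.

\begin{proposition}\label{gurvits}
If such an $F$ is Lorentzian, then the coefficient of $z_1\cdots z_n$ in $F(z)$ satisfies
\[
[z_1\cdots z_n]\,F\ \ge\ \frac{n!}{n^n}\,\cp F .
\]
If equality holds and $\cp F>0$, then $F(z)=(a\cdot z)^n$ for a positive vector $a$.
\end{proposition}

The inequality is due to Gurvits \cite{Gu}, and uniqueness of the Lorentzian minimizer is treated by Gurvits and Leake \cite{GL2}. The appendix proves the statement in the form given here.

\subsection{A recurrence inequality}

Let $\pi_{dj}$ be the probability that $d$ independent uniform throws occupy exactly $j$ of the $n$ boxes. These are the transition probabilities of $B^*$.

\begin{proposition}\label{rec}
If $\ph$ is admissible and $P$ is doubly stochastic, then for $0\le d\le n$,
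\begin{equation}\label{recineq}
\cp_d(P\ph)\ \ge\ \gamma:=\sum_j\pi_{dj}\cp_j(\ph).
\end{equation}
\end{proposition}
\begin{proof}
The case $d=0$ is trivial, so let $d\ge1$. Let $G$ be $G_d^\ph$ with $x_0$ set to zero. It is Lorentzian by Lemma \ref{GLor} and (L2).

{\bf Step 1.~} We show that
\begin{equation}\label{Gbound}
G(x)\ \ge\ n^d\gamma\,(x_1\cdots x_n)^{d/n}\qquad\mbox{for all } x>0.
\end{equation}
By homogeneity we may take $x$ balanced. Let $\xi_1,\dots,\xi_d$ be independent and uniform on $[n]$, and let $R=\{\xi_1,\dots,\xi_d\}$. Then
\[
G(x)=n^dE[\ph(R)\,x_{\xi_1}\cdots x_{\xi_d}].
\]
Given $R=S$, with $|S|=j$, each element of $S$ occurs among the $\xi$'s on average $d/j$ times, by symmetry. Jensen's inequality gives
\[
E[x_{\xi_1}\cdots x_{\xi_d}\mid R=S]\ge (x^S)^{d/j}.
\]
Given $|R|=j$, the set $R$ is uniform, and the vector $(x_i^{d/j})_i$ is balanced. So the event $\{|R|=j\}$ contributes at least $n^d\pi_{dj}\cp_j(\ph)$ to $G(x)$. This proves \eqref{Gbound}.

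{\bf Step 2.~} The columns of $P$ sum to $1$, so AM--GM gives $(xP)_j\ge\prod_ix_i^{P(i,j)}$. The rows sum to $1$ as well, so $\prod_j(xP)_j\ge\prod_ix_i$. By \eqref{Gbound},
\begin{equation}\label{GPbound}
G(xP)\ \ge\ n^d\gamma\qquad\mbox{for balanced } x.
\end{equation}

{\bf Step 3.~} Fix a balanced $y$ and write $yz=(y_1z_1,\dots,y_nz_n)$. We pad the degree with a power of a linear form, a device used by Friedland and Gurvits \cite{FG} for partial matchings:
\begin{equation}\label{Fdef}
F(z):=G\bigl((yz)P\bigr)\left(\frac{z_1+\dots+z_n}{n}\right)^{n-d}.
\end{equation}
By (L2) and (L3), $F$ is Lorentzian. By \eqref{GPbound} and AM--GM, $\cp F\ge n^d\gamma$. For $|S|=d$, formula \eqref{deriv} shows that the coefficient of $x^S$ in $G(xP)$ is $d!\,(P\ph)(S)$. Therefore
\begin{equation}\label{coef}
[z_1\cdots z_n]\,F=\frac{d!\,(n-d)!}{n^{n-d}}\sum_{|S|=d}(P\ph)(S)\,y^S
=\frac{n!}{n^n}\;n^d\binom nd^{-1}\sum_{|S|=d}(P\ph)(S)\,y^S .
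\end{equation}
By Proposition \ref{gurvits}, this is at least $(n!/n^n)\,n^d\gamma$. Taking the infimum over $y$ gives \eqref{recineq}.
\end{proof}

\subsection{Iterating the recurrence inequality}

We prove a slightly more general form of Theorem \ref{main}(i), which is the case of indicator weights.

\begin{theorem}\label{mainw}
Under the hypotheses of Theorem \ref{main}, for all weights $w_1,\dots,w_t$,
\[
E\left[\prod_{s=1}^tw_s(B(s))\right]\ \ge\ E\left[\prod_{s=1}^tw_s(B^*(s))\right].
\]
\end{theorem}
\begin{proof}
Put $w_0\equiv1$ and define, backward in time,
\begin{align*}
\ph_t(S)&=w_t(|S|),& \ph_{s-1}(S)&=w_{s-1}(|S|)\,(P_s\ph_s)(S),\\
W_t(d)&=w_t(d),& W_{s-1}(d)&=w_{s-1}(d)\sum_j\pi_{dj}W_s(j).
\end{align*}
By the Markov property of $S_t$, the left side of the theorem is the mean of $\ph_0$ over $m$-element sets, which is at least $\cp_m(\ph_0)$. The right side is $W_0(m)$.

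All the $\ph_s$ are admissible, by Propositions \ref{step} and \ref{weight}. So Proposition \ref{rec} gives
\begin{equation}\label{iter}
\cp_d(\ph_{s-1})\ \ge\ w_{s-1}(d)\sum_j\pi_{dj}\cp_j(\ph_s).
\end{equation}
Since $\cp_d(\ph_t)=W_t(d)$, backward induction yields $\cp_d(\ph_s)\ge W_s(d)$ for all $d$ and $s$. Take $s=0$ and $d=m$.
\end{proof}

\subsection{The case of equality}

We now prove Theorem \ref{main}(ii). In the notation above, let $w_t$ be the indicator of $\{j\ge k\}$, and let $w_s\equiv1$ for $s<t$. Suppose that $P_r\ne J$ for some $r\le t$, and take the largest such $r$. Then $\ph_r(S)=W_r(|S|)$. Since $2\le k\le m$, we have $W_r(1)=0$ and $W_r(m)>0$. We claim that
\begin{equation}\label{strict}
\cp_m(\ph_{r-1})>W_{r-1}(m).
\end{equation}
This suffices. Indeed $\pi_{mm}>0$, so \eqref{iter} carries the strict inequality back to time $0$, and then $\Pr(B(t)\ge k)>\Pr(B^*(t)\ge k)$.

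Suppose that \eqref{strict} fails. We follow the proof of Proposition \ref{rec} with $\ph=\ph_r$, $P=P_r$, $d=m$ and $\gamma=W_{r-1}(m)>0$. By Birkhoff's theorem, the random map given by $P$ is a permutation with positive probability. So $(P\ph)(S)>0$ for every $m$-element set $S$. It follows that the infimum defining $\cp_m(P\ph)$ is attained. For $m=n$ this is trivial, and for $m<n$ we have $\max_{|S|=m}y^S\to\infty$ as $y$ leaves compact sets of balanced vectors.

Let $y$ be a minimizer. By \eqref{coef}, the polynomial \eqref{Fdef} gives equality in Proposition \ref{gurvits}, so it is a power of a positive linear form. By unique factorization,
\[
G(xP)=(b\cdot x)^m
\]
for a positive vector $b$. Now $G(\one P)=G(\one)=n^m\gamma$, so by \eqref{GPbound} the vector $\one$ minimizes $b\cdot x$ among balanced $x$. This forces all the $b_i$ to be equal. Taking $x=e_i$ and $x=\mbu$, we get
\[
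G(P(i,\cdot))=G(\mbu)=\gamma\qquad\mbox{for every } i .
\]

On the simplex of probability vectors, $G^{1/m}$ is symmetric and concave. So it is maximal at $\mbu$, and its maximizers form a convex set that is invariant under permutations. Some row of $P$ differs from $\mbu$, and the convex hull of the permutations of that row has nonempty interior in the simplex. A polynomial that is constant on such a set is constant on the simplex. But $G(e_1)=W_r(1)=0<\gamma$. This contradiction proves \eqref{strict}, and Theorem \ref{main} follows. \qed

\section{Proof of Theorem \ref{alleles}}\label{mutsec}

We first check that discarding balls at random does not decrease capacity.

\begin{lemma}\label{thin}
Let $l\le d\le n$. Let $S$ be a uniform $d$-element subset of $[n]$, and let $R$ be a uniform $l$-element subset of $S$. For every nonnegative $\psi$ and every balanced $y$,
\[
E[\psi(R)\,y^S]\ge\cp_l(\psi).
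\]
\end{lemma}
\begin{proof}
This is trivial for $l=n$. Otherwise, given $R$, each box outside $R$ belongs to $S$ with probability $\theta=(d-l)/(n-l)$. By Jensen's inequality,
\[
E[y^S\mid R]\ \ge\ y^R\bigl(y^{[n]\setminus R}\bigr)^\theta=(y^R)^{1-\theta}.
\]
The set $R$ is uniform and the vector $(y_i^{1-\theta})_i$ is balanced, so \eqref{capdef} applies.
\end{proof}

Fix $t$. Start from $S\subseteq[n]$ at time $s\le t$, and count the balls removed in steps $s+1,\dots,t$ together with those present at time $t$. Let $\ph_{s,k}(S)$ be the probability that this count is at least $k$.

Each $\ph_{s,k}$ is admissible. To see this, send a ball that is removed from box $i$ at step $r$ into a new absorbing box $(i,r)$. No new box receives two balls, so the count is the number of occupied boxes at time $t$ in an enlarged process without removal. Propositions \ref{step} and \ref{weight} apply to that process. Restricting to subsets of $[n]$ preserves admissibility, by (E).

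Conditioning on the set $R$ of balls that are not removed at step $s$, we have
\[
\ph_{s-1,k}(S)=\sum_{R\subseteq S}\mu^{|S|-|R|}(1-\mu)^{|R|}\,\bigl(P_s\ph_{s,\,k-|S|+|R|}\bigr)(R).
\]
Group the terms by $l=|R|$. Lemma \ref{thin} and Proposition \ref{rec} give
\[
\cp_d(\ph_{s-1,k})\ \ge\ \sum_{l=0}^d\binom dl\mu^{d-l}(1-\mu)^l\sum_j\pi_{lj}\cp_j(\ph_{s,\,k-d+l}).
\]
The corresponding probabilities for the uniform process satisfy this recurrence with equality, and they agree with the capacities at $s=t$. By backward induction, the count started from the random set $S_0$ stochastically dominates its uniform counterpart. Almost surely all balls are eventually removed, and from then on the count equals $A$. Letting $t\to\infty$ proves the theorem. \qed

\section{Proof of Theorem \ref{nonunif}}\label{nonsec}

\subsection{The first collision}

For a homogeneous polynomial $h$ of degree $d$, set
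\[
C(h):=\inf_{x>0}\ h(x)\prod_i(x_i/p_i)^{-dp_i}.
\]
If $\mbp P=\mbp$, then $(xP)_j/p_j$ is the average of the ratios $x_i/p_i$ with weights $p_iP(i,j)/p_j$. By AM--GM, $\prod_j((xP)_j/p_j)^{p_j}\ge\prod_i(x_i/p_i)^{p_i}$. Hence
\begin{equation}\label{transport}
C\bigl(h(xP)\bigr)\ge C(h).
\end{equation}
Let $L_ih$ be obtained from $h$ by deleting all monomials divisible by $x_i^2$. The next lemma is a form of a capacity bound of Gurvits and Leake \cite{GL1}.

\begin{lemma}\label{trunc}
If $h$ is Lorentzian, then so is $L_ih$, and
\[
C(L_ih)\ \ge\ \kappa_i\,C(h),\qquad \kappa_i:=\frac{(1-p_i)^{d(1-p_i)}}{(1-dp_i)^{1-dp_i}} .
\]
\end{lemma}
\begin{proof}
Condition (a) is inherited, because the vector $\alpha-e_i+e_j$ in it lies coordinatewise between $\alpha$ and $\beta$. Each Hessian in (b) has one diagonal entry replaced by zero, or one row and column replaced by zero, or vanishes altogether. So (b) follows from (E).

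Fix positive values of the other variables, write $h=g(x_i)$, and let $\rho=dp_i\in(0,1)$. We must show that
\[
\inf_{x>0}\frac{g(0)+g'(0)x}{x^\rho}\ \ge\ \kappa_i\inf_{x>0}\frac{g(x)}{x^\rho}.
\]
If $g(0)=0$, the right side is zero. Otherwise let $b=g'(0)/g(0)$. By (L4), $g(x)\le g(0)(1+bx/d)^d$. It remains to compare
\[
\inf_{x>0}\frac{1+bx}{x^\rho}=\frac{(b/\rho)^\rho}{(1-\rho)^{1-\rho}}
\qquad\mbox{and}\qquad
\inf_{x>0}\frac{(1+bx/d)^d}{x^\rho}=\frac{(b/\rho)^\rho}{(1-p_i)^{d-\rho}}. \qedhere
\]
\end{proof}

Let $L=L_1\cdots L_n$ and $\kappa=\prod_i\kappa_i$. Define
\[
h_t=L\bigl[(x_1+\dots+x_n)^d\bigr],\qquad h_{s-1}=L\bigl[h_s(xP_s)\bigr]\quad(2\le s\le t).
\]
For a probability vector $x$, $h_s(x)$ is the probability that $d$ balls, placed independently according to $x$ at time $s$, are in distinct boxes at all times $s,\dots,t$. By AM--GM, $C((x_1+\dots+x_n)^d)=1$. So (L2), \eqref{transport} and Lemma \ref{trunc} give
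\[
\Pr(B(t)=d)=h_1(\mbp)\ge C(h_1)\ge\kappa^t .
\]
Finally, use $(1-x)\ln(1-x)=-x+\sum_{r\ge2}x^r/(r(r-1))$, together with $d^rc_r\le d^3c_3$ for $r\ge3$:
\[
\ln\kappa=-\sum_{r\ge2}\frac{(d^r-d)c_r}{r(r-1)}\ \ge\ -\binom d2c_2-\frac{d^3c_3}{2}.
\]
This proves part (i).

\subsection{The expected number of balls}

Let $\lambda=t^{-1/2}c_2^{-3/4}$. Since $t\ge c_2^{-1/2}$, we have $\lambda\le c_2^{-1/2}\le1/\max_jp_j$. Define positive vectors by
\[
v(0)=\lambda\mbp,\qquad x(s)=v(s-1)P_s,\qquad v_j(s)=1-e^{-x_j(s)} .
\]
By induction, $v_j(s)\le x_j(s)\le\lambda p_j$. We claim that for every $K\subseteq[n]$,
\begin{equation}\label{void}
\Pr(S_s\cap K=\emptyset)\le\prod_{j\in K}(1-v_j(s)).
\end{equation}
(This is in the spirit of the negative correlation inequalities of van den Berg and Kesten \cite{BK}.) The claim is clear for $s=0$. For the inductive step, let $f$ be the random map used at step $s$. The set $f^{-1}(K)$ is independent of $S_{s-1}$, and it contains each $i$ independently with probability $a_i=\sum_{j\in K}P_s(i,j)$. Hence
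\[
\Pr(S_s\cap K=\emptyset)\le\prod_i\bigl(1-a_iv_i(s-1)\bigr)\le\exp\Bigl(-\sum_{j\in K}x_j(s)\Bigr),
\]
which is \eqref{void}.

Let $Z(s)=\sum_jp_j^2/v_j(s)$. By \eqref{void} for singletons and the Cauchy--Schwarz inequality,
\[
E[B(t)]\ge\sum_jv_j(t)\ge 1/Z(t).
\]
Since $p_j=\sum_ip_iP_s(i,j)$, Cauchy--Schwarz also gives
\[
\frac{p_j^2}{x_j(s)}\le\sum_iP_s(i,j)\frac{p_i^2}{v_i(s-1)} .
\]
We combine this with $(1-e^{-x})^{-1}\le x^{-1}+1/2+x/12$, and get
\[
Z(s)\le Z(s-1)+\frac{c_2}2+\frac{\lambda c_3}{12}.
\]
As $Z(0)=1/\lambda$ and $c_3\le c_2^{3/2}$, we conclude that $Z(t)\le c_2t/2+\frac{13}{12}c_2^{3/4}t^{1/2}$. Part (ii) follows. \qed

\section{Concluding remarks, future work}\label{fut}

Theorem \ref{main} settles the extremal problem for doubly stochastic matrices. Two natural strengthenings are not proved here.

First, \eqref{orthant} compares the two trajectories on intersections of threshold events. Can the processes be coupled so that $B(t)\ge B^*(t)$ for all $t$ at once? That would require the comparison for unions of such events too, and Proposition \ref{weight} does not cover unions.

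Second, is \eqref{MP} a universal lower bound? That is, does every chain with stationary distribution $\mbp$ and $S_0=[n]$ satisfy $E[T]\ge(2-o(1))/c_2$ as $c_2\to0$? Theorem \ref{main} gives this for uniform $\mbp$. For general $\mbp$, Theorem \ref{nonunif}(i) with $d=2$ gives only the constant $1$. The obstacle is that a newly fused ball tends to sit in a heavy box, so the surviving balls are no longer distributed according to $\mbp$.

\appendix
\section{Proof of Proposition \ref{gurvits}}

We follow Gurvits's induction on $n$ and keep track of equality. The cases $n=1$ and $\cp F=0$ are trivial, so let $n\ge2$ and normalize $\cp F=1$. Put $\eta=(1-1/n)^{n-1}<1$, so that
\[
\frac{n!}{n^n}=\eta\,\frac{(n-1)!}{(n-1)^{n-1}} .
\]
For each $i$, let $F_i=\partial_iF|_{z_i=0}$. This is a Lorentzian polynomial of degree $n-1$ in the other $n-1$ variables, and its squarefree coefficient equals that of $F$.

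Give those variables positive values $y$ with product $1$, and let $g(s)$ be the value of $F$ at $z_i=s$. Then $g(s)\ge s$ and $g'(0)=F_i(y)$. If $g(0)=0$, then $g'(0)\ge1>\eta$. If $g(0)>0$, let $\alpha+\beta s$ be the tangent to the concave function $g^{1/n}$ at $0$. Then
\begin{equation}\label{sandwich}
s\le g(s)\le(\alpha+\beta s)^n,\qquad s\ge0,
\end{equation}
so $\beta>0$. The ratio $(\alpha+\beta s)^n/s$ is minimal at $s_*=\alpha/((n-1)\beta)$, where it equals $n\alpha^{n-1}\beta/\eta=g'(0)/\eta$. Thus $g'(0)\ge\eta$ in both cases. Hence $\cp F_i\ge\eta$, and the inequality follows by induction.

Now suppose that equality holds, and fix $i$. Then $\cp F_i=\eta$, and equality holds for $F_i$. By induction, $F_i$ is a power of a positive linear form, so its capacity is attained at some $y$. For this $y$ we have $g'(0)=\eta$. Therefore $g(0)>0$, and both inequalities in \eqref{sandwich} are equalities at $s_*$. The concave function $g^{1/n}$ then agrees with its tangent on $[0,s_*]$, so $g(s)=(\alpha+\beta s)^n$ identically. Let $z^{(i)}$ be the point with $i$th coordinate $s_*$ and other coordinates $y$. We have shown that $z^{(i)}$ minimizes $F(z)/(z_1\cdots z_n)$, and that
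\[
\partial_i\bigl(F^{1/n}\bigr)(z^{(i)})=\beta=F(e_i)^{1/n}=:a_i>0 .
\]

This holds for every $i$, so $F$ contains all the monomials $z_i^n$. Hence $\ln F(e^{u_1},\dots,e^{u_n})$ is strictly convex in every direction not parallel to $\one$. It follows that the points $z^{(i)}$ are multiples of one point $z^*$. The gradient of $F^{1/n}$ is invariant under scaling, so at $z^*$ it equals $a=(a_1,\dots,a_n)$.

Since $F^{1/n}$ is concave and homogeneous of degree $1$, its tangent plane at $z^*$ gives $F^{1/n}(z)\le a\cdot z$. The same two properties give $F^{1/n}(z)\ge\sum_iz_iF^{1/n}(e_i)=a\cdot z$. Thus $F(z)=(a\cdot z)^n$. \qed

\begin{thebibliography}{99}

\bibitem{AAKR} I. Adler, H.-S. Ahn, R. M. Karp and S. M. Ross, Coalescing times for IID random variables with applications to population biology, {\it Random Structures Algorithms} 23 (2003).

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids, arXiv:1811.01600.

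\bibitem{BK} J. van den Berg and H. Kesten, Asymptotic density in a coalescing random walk model, {\it Ann. Probab.} 28 (2000).

\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials, {\it Ann. of Math.} 192 (2020); arXiv:1902.03719.

\bibitem{CEOR} C. Cooper, R. Els\"asser, H. Ono and T. Radzik, Coalescing random walks and voting on connected graphs, {\it SIAM J. Discrete Math.} 27 (2013); arXiv:1204.4106.

\bibitem{Cox} J. T. Cox, Coalescing random walks and voter model consensus times on the torus in $\mathbb Z^d$, {\it Ann. Probab.} 17 (1989).

\bibitem{DS} A. Dalal and E. Schmutz, Compositions of random functions on a finite set, {\it Electron. J. Combin.} 9 (2002).

\bibitem{Eg} G. P. Egorychev, The solution of van der Waerden's problem for permanents, {\it Adv. Math.} 42 (1981).

\bibitem{Ew} W. J. Ewens, The sampling theory of selectively neutral alleles, {\it Theoret. Population Biol.} 3 (1972).

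\bibitem{Fa} D. I. Falikman, Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix, {\it Mat. Zametki} 29 (1981).

\bibitem{Fr} S. Friedland, A proof of a generalized van der Waerden conjecture on permanents, {\it Linear and Multilinear Algebra} 11 (1982).

\bibitem{FG} S. Friedland and L. Gurvits, Lower bounds for partial matchings in regular bipartite graphs and applications to the monomer-dimer entropy, {\it Combin. Probab. Comput.} 17 (2008).

\bibitem{Gu} L. Gurvits, On multivariate Newton-like inequalities, in {\it Advances in Combinatorial Mathematics}, Springer, 2009; arXiv:0812.3687.

\bibitem{GL1} L. Gurvits and J. Leake, Counting matchings via capacity-preserving operators, {\it Combin. Probab. Comput.} 30 (2021).

\bibitem{GL2} L. Gurvits and J. Leake, Unique minimizers for permanents, mixed discriminants, and log-concave polynomials, arXiv:2609.21083.

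\bibitem{Ho} W. Hoeffding, On the distribution of the number of successes in independent trials, {\it Ann. Math. Statist.} 27 (1956).

\bibitem{KN} J. Kahn and M. Neiman, Conditional negative association for competing urns, arXiv:1001.0610.

\bibitem{KMS} V. Kanade, F. Mallmann-Trenn and T. Sauerwald, On coalescence time in graphs: when is coalescing as fast as meeting?, arXiv:1611.02460.

\bibitem{King} J. F. C. Kingman, On the genealogy of large populations, {\it J. Appl. Probab.} 19A (1982).

\bibitem{MP} J. K. McSweeney and B. G. Pittel, Expected coalescence time for a nonuniform allocation process, {\it Adv. in Appl. Probab.} 40 (2008).

\bibitem{Nag} T. Nagylaki, The strong-migration limit in geographically structured populations, {\it J. Math. Biol.} 9 (1980).

\bibitem{Ol1} R. I. Oliveira, On the coalescence time of reversible random walks, {\it Trans. Amer. Math. Soc.} 364 (2012); arXiv:1009.0664.

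\bibitem{Ol2} R. I. Oliveira, Mean field conditions for coalescing random walks, {\it Ann. Probab.} 41 (2013).

\bibitem{PW} J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, {\it Random Structures Algorithms} 9 (1996).

\bibitem{Str} C. Strobeck, Average number of nucleotide differences in a sample from a single subpopulation: a test for population subdivision, {\it Genetics} 117 (1987).

\end{thebibliography}

\end{document}
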